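\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large Characteristic Lie Algebra and Complete Classification of Darboux Integrable Semi-Discrete Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All Darboux integrable chains $t_{1x}=f(x,t,t_1,t_x)$ with locally analytic $f$ are found. No restriction is put on the form of $f$, on the orders of the integrals, or on the dimensions of the characteristic Lie algebras. The list consists of six families and one exceptional chain related to $\fsl_3$.
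\end{abstract}

\section{Introduction}

A hyperbolic equation $u_{xy}=f(x,y,u,u_x,u_y)$ is Darboux integrable if it has a nontrivial integral along each of its two characteristics \cite{Darboux}. Lie algebras enter this theory in two ways. Vessiot attached a finite-dimensional group to such equations \cite{Vessiot,AFV}. Shabat and Yamilov expressed the existence of integrals as finiteness of the characteristic Lie algebras \cite{SY}.

This article deals with the semi-discrete chains
\begin{equation}\label{chain}
t_{1x}=f(x,t,t_1,t_x),\qquad f_{t_x}\neq0 .
\end{equation}
Here $t=t(n,x)$, $D$ is the shift in $n$, and $D_x$ is the total derivative. We write $t_j=D^jt$ and $t_{[j]}=D_x^jt$. An \emph{$x$-integral of order $k$} is a function $F(x,t,\dots,t_k)$ with $D_xF=0$. An \emph{$n$-integral of order $m$} is a function $I(x,n,t,\dots,t_{[m]})$ with $DI=I$. The chain is \emph{Darboux integrable} if it has integrals of both kinds which really involve the unknown. From now on $k\ge1$ and $m\ge1$ are their minimal orders.

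All functions are complex analytic. All statements are local and refer to generic points. As is customary, a function is not distinguished from its analytic continuations at fixed $x$; this gives a meaning to $D$ when $t$ and $t_1$ are far apart. Accordingly, for each $j$ the generic data $(t_n,\dots,t_{n+j},t_{nx})$ at fixed $x$ are understood to form one connected manifold, the same for all $n$. For a globally meromorphic $f$ this is automatic. For a multivalued $f$ it forbids hiding a dependence on $n$ in the choice of branches.

Habibullin and Pekcan \cite{HP} gave a Lie algebraic criterion for the existence of an $n$-integral and posed the problem of describing all Darboux integrable chains. They treated the case where $f=a(t)+b(t_1)+c(t_x)$ and a certain algebra is two-dimensional. We solve the problem for arbitrary $f$. The full list is Theorem \ref{main}. It has the following consequence.

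\begin{thm}\label{orders}
A Darboux integrable chain \eqref{chain} with minimal orders $(k,m)$ exists if and only if $k=1$, or $m\le2$, or $(k,m)=(6,3)$. Up to a change of variables $\tilde x=\tilde x(x)$, $\tilde t=\tilde t(x,t)$, the last case contains only the chain
\begin{equation}\label{exc}
\sqrt{t_{1x}-t_1^2}+\sqrt{t_x-t^2}=\sqrt3\,(t_1-t).
\end{equation}
\end{thm}

The proof uses a characteristic algebra taken over the constants, a semi-discrete counterpart of Vessiot's algebra. The direction $x$ gives one flag of subalgebras in it. The direction $n$ gives another, which we handle in the spirit of Tutte's study of stabilizers of paths in graphs \cite{Tutte}. The two flags together almost fill the algebra, and this leaves few possibilities.

Besides the standard theory of Lie algebras we use four classical facts.

\begin{itemize}
\item[(F1)] (Lie, see \cite{Olver}.) A nonzero finite-dimensional Lie algebra of fields $\xi(t)\partial_t$ consists, in a suitable coordinate, of all polynomial fields of degree at most $0$, $1$ or $2$. A finite-dimensional Lie algebra of fields $\xi(x,t)\partial_t$ is brought by a change $\tilde t(x,t)$ to $V\partial_t$, to $V\partial_t+\C t\partial_t$, or to $\langle\partial_t,t\partial_t,t^2\partial_t\rangle$. Here $V$ is a space of functions of $x$.
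\item[(F2)] (Tresse, see \cite{Kruglikov}.) A second order ODE whose point symmetry algebra has dimension greater than $3$ is point equivalent to $y''=0$.
\item[(F3)] (Morozov, see \cite[Ch.~VIII, \S11]{Bourbaki}.) If matrices satisfy $[H,E]=2E$ and $H=[E,X]$, then the eigenvalues of $H$ are integers.
\item[(F4)] (See \cite[Ch.~VIII, \S10]{Bourbaki}.) A maximal subalgebra of a simple Lie algebra is parabolic or semisimple.
\end{itemize}

\section{Characteristic Lie Algebra $\g$}

Let the chain be Darboux integrable, with minimal integrals $F$ and $I$. By \cite[Theorems 3.1, 3.3]{HZS}, every $n$-integral is a function of $x,I,D_xI,\dots$, and for $m\ge2$ we may take $I$ affine in $t_{[m]}$. Fix the site $n=0$, let $D$ act on the dynamical variables only, and put $u=I(x,0,t,\dots,t_{[m]})$. Since $I(x,n-1,t,\dots)$ is also an $n$-integral,
\begin{equation}\label{u1}
u_1=h(x,u),\qquad\text{where } h=a(x)u+b(x)\ \text{ if } m\ge2 .
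\end{equation}

Put $w=(t,\dots,t_{[m-1]})$. A \emph{string} $(w_i,\dots,w_j)$ is determined by $w_i$ and $t_{i+1},\dots,t_j$. So at fixed $x$ it ranges over a manifold of dimension $m+j-i$. Let $\mathcal M$ be the space of $x$ and two-sided infinite strings. As $u=I(x,n,t_n,\dots)$ for all $n$, the derivative $D_xw_n$ is a function of $x,w_n,u$. Thus $D_x$ defines vector fields $K_u$ on $\mathcal M$, in which $u$ is a parameter. A function annihilated by all $K_u$ is annihilated by $D_x$, so it contains no derivatives and is an $x$-integral.

In the rest of this section $k\ge2$. Fix a value $u^0$ and a generic point $P\in\mathcal M$.

\begin{lem}\label{alg}
There is a Lie algebra $\g$ of vector fields on $\mathcal M$, of dimension $k+m-1$ over $\C$, with the following properties.

1) Its elements annihilate $x$, commute with $K_{u^0}$ and act on every string. At fixed $x$ the action on $(w_n,\dots,w_{n+k-1})$ is simply transitive.

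2) $K_u=K_{u^0}+A(x,u)$, where the values of $A$ lie in $\g$ and generate it.

3) Let $\s_n\subset\g$ be the isotropy algebra of $w_n$ at $P$. There are generators $Z_n$, $n\in\mathbb Z$, of $\g$ such that the spaces $\z_{n,j}=\langle Z_n,\dots,Z_{n+j-1}\rangle$ satisfy
\[
\z_{n,j}=\s_{n+j-1}\cap\dots\cap\s_{n+k-2},\qquad \dim\z_{n,j}=j\qquad(1\le j\le k-1).
\]
In particular, $\s_n$ has codimension $m$ and has a complete flag of subalgebras.
\end{lem}

\begin{proof}
Put $c_j=D^jF$. Since $F_tF_{t_k}\ne0$, the variable $x$, all the $c_j$ and the string $(w_n,\dots,w_{n+k-1})$ form a coordinate system $C_n$ on $\mathcal M$. In this system $K_u$ does not involve the $c_j$. Let $\zeta_n$ be the difference of the fields $\partial/\partial c_{n-1}$ of the systems $C_{n-1}$ and $C_n$. It commutes with all $K_u$. It annihilates $x$, all $c_j$ and $w_n,\dots,w_{n+k-2}$, but not $t_{n+k-1}$. Hence any $k-1$ consecutive $\zeta_n$ are independent.

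Let $\mathcal V$ be the level set of all $c_j$ through $P$. Choose coordinates $(x,z)$ on $\mathcal V$, $z\in\C^{k+m-1}$, in which $K_{u^0}=\partial_x$. The $\zeta_n$ are vector fields in $z$. So are the differences $A(x,u)=K_u-K_{u^0}$ for fixed $x,u$. Let $\mathfrak k$ and $\g$ be the Lie algebras generated by these two sets. They commute with each other.

A function $\psi(z)$ annihilated by $\g$ gives an $x$-integral of order less than $k$, so it is constant. Suppose that $\psi(z)$ is annihilated by $\mathfrak k$. The fields $\zeta_{n-k+2},\dots,\zeta_n$ span the tangent spaces to the fibres of $(x,w_n)$ on $\mathcal V$. So $\psi=\psi_n(x,w_n)$ for every $n$. Since $k\ge2$, the string $(w_n,w_{n+1})$ is unrestricted on $\mathcal V$. Thus the $\psi_n$ define an $n$-integral of order less than $m$, and $\psi$ is again constant.

By the Frobenius theorem both algebras are transitive. Two commuting transitive algebras are simply transitive, and comparison of values at $P$ is an anti-isomorphism between them. Let $Z_n\in\g$ correspond to $\zeta_n$. Extend $\g$ to $\mathcal M$ by means of $C_0$, independently of the $c_j$. Its elements are built from the $K_u$ and their flows, so they act on every string. The equalities in 3) follow by counting dimensions.
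\end{proof}

The shift of strings is a map $T$ of $\mathcal M$, and $T_*K_u=K_{h(x,u)}$. For generic $x$ the algebra $\g$ is generated by the elements $(\ad K_{u^0})^jA(x,u)=\partial_x^jA(x,u)$. Their images under $T_*$ are again $\g$-valued functions of $x$. So $T_*$ induces an automorphism $\tau=\tau(x)$ of $\g$. By definition, $X\in\g$ acts on $w_1$ as $\tau X$ acts on $w$.

\begin{lem}\label{quot}
1) For each $n$ some automorphism $g\tau^{-1}$, with $g$ inner, maps $\s_n,\dots,\s_{n+k-1}$ onto $\s_{n+1},\dots,\s_{n+k}$ respectively.

2) Let $\bar\g$ be the quotient of $\g$ by a $\tau$-invariant ideal. For $j\le k$ the image of $\z_{n,j}$ in $\bar\g$ has dimension $\min(j,\dim\bar\g)$. In particular, if $\bar\s_n\ne\bar\g$, then $\bar\s_n\cong\s_n$, and $\bar\s_n\cap\bar\s_{n+1}$ has codimension one in $\bar\s_n$.
\end{lem}

\begin{proof}
The isotropy algebra of $w_i$ at $TP$ is $\tau\s_{i+1}$. The points $P$ and $TP$ are joined by a path of generic strings with fixed $x$, along which $\g$ is continued. As $\g$ is transitive on $(w_n,\dots,w_{n+k-1})$, the corresponding isotropy algebras change along the path by a common inner automorphism. This proves 1).

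We have $\z_{n,k}=\s_{n+k-2}+\s_{n+k-1}$. So by 1) the dimension $d_j$ of $\bar\z_{n,j}$ does not depend on $n$ for $j\le k$. Suppose $d_j=d_{j+1}$ with $0\le j<k$. Then $\bar\z_{n,j}=\bar\z_{n,j+1}=\bar\z_{n+1,j}$ for all $n$. This subalgebra contains all $\bar Z_n$, so it is $\bar\g$.
\end{proof}

In the rest of this section $m\ge2$ as well. We take $u^0=0$, so that $K_u=K_0+uA(x)$. Rescaling $u$ multiplies $A$ by an arbitrary function of $x$. A subscript on $A$ will mean a derivative, $A_j=d^jA/dx^j$. Put $\h_j=\langle A_0,\dots,A_{j-1}\rangle$.

\begin{lem}\label{tau}
1) The coefficient $a$ in \eqref{u1} is constant, $\tau A=aA$, and $\tau A'=aA'$. If $a\ne1$, we may assume that $b=0$ and $\tau$ is constant. If $a=1$, then $\tau$ is unipotent.

2) If $\tr\ad X\neq0$ for some $X\in\g$, then $\tau=1$.

3) $\dim\g/[\g,\g]\le1$.

4) For $j\le m-1$ the space $\h_j$ is a subalgebra of dimension $j$.
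\end{lem}

\begin{proof}
The relation $T_*K_u=K_{au+b}$ gives
\begin{equation}\label{tauA}
\tau A_j=(\partial_x+b\ad A)^j(aA),\qquad \tau'=-b\,(\ad A)\,\tau .
\end{equation}

1) If $a\not\equiv1$, replace $u$ by $u-b/(1-a)$. Then $b=0$, so $\tau$ and its eigenvalue $a$ are constant. If $a\equiv1$, filter $\g$ by the total number of derivatives in commutators of the $A_j$. By \eqref{tauA}, $\tau-1$ lowers this filtration.

2) The values of $A$ generate $\g$, so $\tr\ad A\ne0$. Automorphisms preserve this trace, so $a=1$ and $\det\tau=1$. Now \eqref{tauA} gives $b=0$ and $\tau A_j=A_j$.

3) By \eqref{tauA}, $\tau$ acts on $\g/[\g,\g]$ as the scalar $a$. So the ideal $[\g,\g]+\C Z_0$ is $\tau$-invariant. By Lemma \ref{quot} with $j=1$, it equals $\g$.

4) Use the coordinates $x$, $t_n$ $(n\in\mathbb Z)$, $t_{[1]},\dots,t_{[m-1]}$ on $\mathcal M$. The field $A$ is a nonzero multiple of $\partial/\partial t_{[m-1]}$. By induction, $A_i=(\ad K_0)^iA$ with $i<j$ span the same distribution as $\partial/\partial t_{[m-1]},\dots,\partial/\partial t_{[m-j]}$. This distribution is involutive, and an element of $\g$ is determined by its value at one point.
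\end{proof}

The next three lemmas will give the bound on $m$.

\begin{lem}\label{nil}
Let $m\ge3$ and $[A,A']=0$. Then $\ad A$ is nilpotent, and $[\h_j,\h_j]\subset\h_{j-2}$ for $2\le j\le m-1$.
\end{lem}

\begin{proof}
If $(\ad A)^NX(x)=0$, then differentiation gives $(\ad A)^{N+1}X'=0$. So the generalized kernel of $\ad A$ is a subalgebra containing all $A_j$, and it equals $\g$.

We prove the inclusion by induction on $j$, together with two more claims: $\h_1,\dots,\h_{j-1}$ are ideals of $\h_j$, and $\h_{j-1}$ acts nilpotently on $\g$. For $j=2$ all this is known. Assume it for some $j\le m-2$. We have
\begin{equation}\label{rec}
[A_i,A_j]=[A_i,A_{j-1}]'-[A_{i+1},A_{j-1}],\qquad i\le j-2 .
\end{equation}
Thus $\h_{j-1}$ is a nilpotent ideal of codimension two in $\h_{j+1}$, and $\h_{j+1}$ is solvable. By Lie's theorem $\ad\h_{j+1}$ is triangular, and $\ad A_{j-2}$ is strictly triangular. Differentiating $\tr(\ad A_{j-2}(\ad A_{j-1})^s)=0$ we get $\tr(\ad A_{j-1})^{s+1}=0$ for all $s\ge0$. So $\h_j$ acts nilpotently. It follows that $[A_i,A_{j-1}]\in\h_i$ for $i<j$, and that $[A_{j-1},A_j]\in\h_j$. With \eqref{rec} this gives $[A_i,A_j]\in\h_{i+1}$ for all $i<j$. It remains to show that $\alpha=0$ in
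\[
[A_{j-1},A_j]\equiv\alpha A_{j-1}\pmod{\h_{j-1}}.
\]

Give $A_i$ the degree $i-j$. Let $V_s\subset\g$ be the subspace annihilated by all products of the $\ad A_i$, $i<j$, of total degree less than $-s$. Then $V_{-1}=0$, and $V_s=\g$ for large $s$. The relations above give $[A_i,V_s]\subset V_{s+i-j}$ for $i\le j$. By the Leibniz rule, $\partial_x$ maps sections of $V_s$ to sections of $V_{s+1}$. Let $E,B_2,B_1,B_0$ be the linear operators induced on $\bigoplus V_s/V_{s-1}$ by $\partial_x$, $\ad A_{j-2}$, $\ad A_{j-1}$, $\ad A_j$. Their degrees are $1,-2,-1,0$, and
\[
B_1=[E,B_2],\qquad B_0=[E,B_1],\qquad [B_1,B_0]=\alpha B_1 .
\]
Hence $\tr B_0^2=\tr(E[B_1,B_0])=\alpha\tr(E[E,B_2])=0$. Suppose $\alpha\ne0$. By (F3) the eigenvalues of $-2B_0/\alpha$ are integers. They are the eigenvalues of $-2\ad A_j/\alpha$, so they include $2$. This contradicts $\tr B_0^2=0$.
\end{proof}

For a simple Lie algebra $\fl$ let $d(\fl)$ be the least codimension of a proper parabolic subalgebra.

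\begin{lem}\label{vol}
Let $m\ge3$ and $[A,A']=0$. Then $m\le d(\fl)+1$ for every simple quotient $\fl$ of $\g$.
\end{lem}

\begin{proof}
Suppose $d=d(\fl)\le m-2$. Let $\g$ act through $\fl$ on a flag variety of dimension $d$. Let $A_j$, $j\le d$, be the first of the fields $A_i$ that is a combination of the preceding ones with functional coefficients. The distribution spanned by $\h_j$ is involutive and does not depend on $x$. So it contains $\g$, and $j=d$.

Write $A_d=\varphi A_{d-1}+\dots$ and commute this with $A_i$, $i<d$. As $[\h_{d+1},\h_{d+1}]\subset\h_{d-1}$, we get $A_i\varphi=0$. So $\varphi$ depends on $x$ only. The nonzero $d$-vector field $\Delta=A_0\wedge\dots\wedge A_{d-1}$ satisfies $\Delta'=\varphi\Delta$, so the line $\C\Delta$ does not depend on $x$. Each $A(x)$ acts nilpotently on $\h_d$ and therefore annihilates $\Delta$. Thus the flag variety has an invariant volume form. This is impossible, because a proper parabolic subalgebra $\p$ acts on $\fl/\p$ with nonzero trace.
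\end{proof}

\begin{lem}\label{simple}
Let $\fl$ be a simple quotient of $\g$ of rank $\ell\ge2$, and let $m\le d(\fl)+1$. Then the image $\bar\s_n\subset\fl$ has codimension at least $d(\fl)$. If the kernel of $\g\to\fl$ is $\tau$-invariant, then $\fl=\fsl_3$, the automorphism $\tau$ is outer on $\fl$, and the $\bar\s_n$ are parabolic. If they are maximal parabolic, consecutive ones meet in a Borel subalgebra.
\end{lem}

\begin{proof}
Let $\p\subset\fl$ be maximal parabolic. Then $[\p,\p]$ is perfect and has codimension one in $\p$. So by (F1) a subalgebra of codimension one in $\p$ is either $[\p,\p]$ or the preimage of a Borel subalgebra of a quotient $\fsl_2$. In the latter case it is parabolic.

The algebra $\bar\s_n$ has a complete flag of subalgebras. By (F1) its Levi factor is $\fsl_2^{\,j}$ with $j\le\ell$, so it contains a solvable subalgebra of codimension $j$. Let $N$ be the number of positive roots of $\fl$, and let $\nu=N-d(\fl)$. Then $N-j\le\operatorname{codim}\bar\s_n\le d(\fl)+1$. Thus $\nu\le j+1$, and equality forces $\bar\s_n$ to be parabolic. Now $\nu$ is the largest number of positive roots of a proper Levi subalgebra. So $\nu\ge\ell(\ell-1)/2$, whence $\ell\le3$.

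For $B_3$ and $C_3$ we have $\nu=4$. Then $\bar\s_n$ would be a proper parabolic subalgebra with $j=3$, which is impossible. For $\fsl_4$ we have $\nu=3$ and $j\le2$, so $\bar\s_n$ is the stabilizer of a plane in $\C^4$. For $\fsl_3$, $\fso_5$, $G_2$ we have $\dim\bar\s_n\ge5,6,8$ respectively. The only proper semisimple subalgebras this large are $\fso_4\subset\fso_5$ and $\fsl_3\subset G_2$, and $\fsl_3$ has no complete flag. By (F4) three possibilities are left:

(i) $\bar\s_n=\fso_4\subset\fso_5$;

(ii) $\ell=2$ and $\bar\s_n$ is a Borel subalgebra;

(iii) $\bar\s_n$ is $\p_n$ or $[\p_n,\p_n]$, where $\p_n$ is a maximal parabolic subalgebra in rank two or the stabilizer of a plane in $\C^4$.

This proves the first claim. Now let the kernel be $\tau$-invariant. By Lemma \ref{quot}, $\bar\s_0\cap\bar\s_1$ has codimension one in $\bar\s_0$. This excludes (i), since two distinct subalgebras $\fso_4$ of $\fso_5$ meet in codimension three.

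In case (ii) the sums $\bar\s_n+\bar\s_{n+1}$ are proper parabolic subalgebras. If $\tau$ were inner, consecutive sums would be conjugate and would share a Borel subalgebra. They would then all coincide, although the $\bar\s_n$ generate $\fl$. So $\tau$ is outer and $\fl=\fsl_3$.

In case (iii) take a Cartan subalgebra common to $\p_0$ and $\p_1$. All root vectors of $\p_0$ lie in $\bar\s_0$, so exactly one root of $\p_0$ is not a root of $\p_1$. By the first paragraph $\p_0\cap\p_1$ is parabolic. Hence $\p_0$ and $\p_1$ are not conjugate, and $\tau$ changes their conjugacy class. In our list this happens only for an outer automorphism of $\fsl_3$. There $[\p_0,\p_0]$ and $[\p_1,\p_1]$ meet in codimension two, so $\bar\s_n=\p_n$.
\end{proof}

\section{Complete classification}

Adler and Startsev \cite{AS} began the study of Darboux integrable chains by means of Laplace invariants. After \cite{HP}, the chains $t_{1x}=t_x+d(t,t_1)$ were classified by Habibullin, Zheltukhina and Pekcan \cite{HZP1,HZP2}. The general problem is recorded as open in \cite{HZS}. More examples were obtained by discretizing Darboux integrable PDEs \cite{HZS2}.

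The closest earlier result is due to Startsev \cite{Startsev}. He classified chains with a first order integral along one characteristic. From this he obtained the chains having a second order integral and an invertible non-point transformation (for such transformations see also \cite{Yamilov}). Types 1)--3) below are of this kind, and we claim no novelty for them. The new assertion is that types 4)--7) exhaust all remaining chains, whatever the orders of their integrals.

\begin{thm}\label{main}
A chain \eqref{chain} is Darboux integrable if and only if a change of variables $\tilde x=\tilde x(x)$, $\tilde t=\tilde t(x,t)$ brings it to one of the following types. Apart from the stated conditions the data are arbitrary, provided that the eliminations can be carried out and give an equation of the form \eqref{chain}.

\medskip\noindent
1) The chain $D_xc=0$, where $c(x,t,t_1)$ is defined by
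\[
t_1=\lambda(c)\,t+\sum_{i=1}^N\gamma_i(c)\,\xi_i(x)\qquad\text{or}\qquad
t_1=\frac{\gamma_1(c)t+\gamma_2(c)}{\gamma_3(c)t+\gamma_4(c)} .
\]

\noindent
2) The result of eliminating $u$ from $t_x=R(x,t,u)$, $t_{1x}=R(x,t_1,u_1)$. Here $u_0=u$, $u_{j+1}=h(x,u_j)$, and one of the following holds identically in $u$:

a) $R=\beta(x,u)$ and $\sum\mu_j\beta(x,u_j)=\nu$;

b) $R=\alpha(x,u)t+\beta(x,u)$, where
\[
\alpha(x,u_N)=\alpha(x,u)-\rho'/\rho,\qquad
\sum\mu_j\rho^j\beta(x,u_{jN})=\alpha(x,u)\nu-\nu';
\]

c) $R$ is quadratic in $t$, and a M\"obius transformation $\theta$ of $t$, with coefficients depending on $x$ only, takes $t_x=R(x,t,u_N)$ to $t_x=R(x,t,u)$.

The sums are finite, the constants $\mu_j$ are not all zero, $N\ge1$, and $\rho,\nu$ are functions of $x$.

\medskip\noindent
3) The chain $U(x,t_1,t_{1x})=V(x,t,t_x)$ obtained as follows. Take a chain of type 2) of the form $v_{1x}=p(x,v,v_1)v_x+q(x,v,v_1)$, and a solution $\Phi(x,v,v_1)$ of $\Phi_v+p\Phi_{v_1}=0$. Then $v=U$, $v_1=V$ solve the system $t=\Phi$, $t_x=\Phi_x+q\Phi_{v_1}$.

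\medskip\noindent
In types 4)--6) the chain is a relation between consecutive points $w_n$ of a surface, written in the variables
\begin{equation}\label{J}
t_n=J(x,w_n),\qquad t_{nx}=J_x(x,w_n).
\end{equation}

\noindent
4) The surface is $w\cdot w=\varepsilon$ in $\C^3$, with $\varepsilon\in\{0,1\}$, and
\[
w\cdot w_1=\kappa,\qquad J=A(x)\cdot w,
\]
where $\kappa\in\C$ and $A(x)\in\C^3$.

\medskip\noindent
5) The surface is the plane of $w=(\xi,\eta)$, and
\[
H(w_1-w)=\kappa,\qquad J=H(w-e(x)),
\]
where $\kappa\in\C$, $e(x)\in\C^2$, and $H=\eta\,\xi^{-\lambda}$ $(\lambda\ne0,1)$ or $H=\eta/\xi-\ln\xi$.

\medskip\noindent
6) The surface is the projective plane, and
\[
w^{\top}Qw_1=0
\]
with a constant invertible matrix $Q$. For each $x$, the function $J$ is a first integral of the projective vector field $A(x)w$. Here $A(x)\in\fsl_3$ satisfies $A^{\top}Q+aQA=0$ with a constant $a$.

\medskip\noindent
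7) The chain \eqref{exc}.
\end{thm}

The types are not disjoint. We now give the integrals, which proves the ``if'' part of the theorem.

\medskip\noindent\textbf{Type 1).} Take $F=c$. In the first form take $I=D_x\ln(Lt)$, where $L\neq0$ is a linear differential operator annihilating all $\xi_i$. In the second form take the Schwarzian derivative of $t$.

\medskip\noindent\textbf{Type 2).} The $n$-integral is the $n$-th inverse iterate of $h$, applied to $u(x,t,t_x)$. In a) take $F=\sum\mu_jt_j-\int\nu\,dx$. In b) the function $y=\nu+\sum\mu_j\rho^jt_{jN}$ satisfies $y_x=\alpha y$, and $F=\rho\,y_N/y$. In c) the functions $t,\theta t_N,\theta^2t_{2N},\theta^3t_{3N}$ solve one Riccati equation, and $F$ is their cross-ratio.

\medskip\noindent\textbf{Type 3).} We have
\[
D_x\Phi=\Phi_x+q\Phi_{v_1}+\Phi_{v_1}(v_{1x}-pv_x-q).
\]
So $t=\Phi$ and $v=U$ are mutually inverse on solutions, and integrals carry over. The variables $(t_x,t,\dots,t_j)$ correspond to $(v,\dots,v_{j+1})$, and $(t,\dots,t_{[j+1]})$ correspond to $(v_1,v,\dots,v_{[j]})$. Hence the orders $(k,m)$ of the $v$-chain become $(k-1,m+1)$.

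\medskip\noindent\textbf{Types 4)--6).} In each case a Lie algebra acts on sequences $(w_n)$ and preserves the relation. In 4) it is $\fso_3$, with $A$ acting by the vector product. In 5) it is spanned by the translations and the linear field $Mw$ that annihilates $H$, and we put $A=M(w-e(x))$. In these two cases put $a=1$. In 6) it is $\fsl_3$, where $X$ acts on $w_n$ as $\tau^nX$, with $\tau X=-Q^{-1}X^{\top}Q$. So in all cases $A(x)$ acts on $w_n$ as $a^nA(x)$.

Since $AJ=0$, equations \eqref{J} give $w_x=uA(x)w$ with a function $u(x,t,t_x,t_{xx})$ that involves $t_{xx}$. In the coordinates $(t,t_x)$ the field $A$ is a multiple of $\partial/\partial t_x$, and the relation is solvable for $t_{1x}$. So the derivative of the relation determines $u_1$, and $u_1=au$. Thus $I=a^{-n}u$ is an $n$-integral, and every invariant of strings is an $x$-integral. The strings $(w_0,\dots,w_j)$ have dimension $j+2$. So a nonconstant invariant exists for $j=2$ in 4) and 5), and for $j=7$ in 6).

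\medskip\noindent\textbf{Type 7).} Take type 6) with $Q=1$, $a=-1$, $A=vv^{\top}$, where
\begin{equation}\label{conic}
v(x)\in\C^3,\qquad v\cdot v=0,\qquad v'''=0,\qquad v\cdot v''=1 .
\end{equation}
Put $y=v\cdot w$ and $s=J=(v'\cdot w)/(v\cdot w)$. Then $y_x=v'\cdot w$ and $y_{xx}=v''\cdot w$. The Gram matrix of $v,v',v''$ is antidiagonal with entries $1,-1,1$. So $w\cdot w_1=0$ reads $yy_{1xx}-y_xy_{1x}+y_{xx}y_1=0$, that is,
\begin{equation}\label{schain}
s_{1x}+s_x+s^2-ss_1+s_1^2=0 .
\end{equation}
Its $n$-integral is $(-1)^n(s_{xx}+3ss_x+s^3)$. Apply the transformation described in type 3) with $t=s+s_1$. For $r=s_1-s$ we get $4t_x=-t^2-3r^2$ and $r+r_1=t_1-t$. After the change $\tilde x=-x/4$ this is \eqref{exc}.

\section{The Proof of Theorem \ref{main}}

It remains to prove that the list is complete. Let the chain be Darboux integrable.

\medskip\noindent\textbf{Case 1.} $k=1$.

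Solve $F=c$ in the form $t_1=\phi(x,t,c)$. Let $\fa$ be the Lie algebra of the fields $\xi(x,t)\partial_t$ whose prolongations annihilate $u$. On the space of $(x,w)$ they commute with the fields $K_u$, and the $K_u$ have no common first integral there. So an element of $\fa$ is determined by its value at a generic point $(x,w)$, and
\begin{equation}\label{dima}
\dim\fa\le m .
\end{equation}
For constant $c$ the substitution $t\mapsto\phi$ turns $u$ into $h(x,u)$. Hence it normalizes $\fa$. Differentiation in $c$ shows that the field $\phi_c\partial_{t_1}$, written in the variables $x,t_1$, belongs to $\fa$.

Apply (F1). Let $\fa$ be $V\partial_t$ or $V\partial_t+\C t\partial_t$, where we may assume $V\ne0$. Then $\phi_tV\subset V$, so $\phi=\lambda(c)t+\mu(x,c)$. The condition on $\phi_c$ gives $(\mu/\lambda)_c\in V$. This is the first form of type 1). If $\fa=\fsl_2$, its normalizer consists of the M\"obius maps with coefficients independent of $x$. This is the second form.

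\medskip\noindent\textbf{Case 2.} $k\ge2$, $m=1$.

Here $\dim\g=k$. By (F1) we can choose $t$ so that $K_{u^0}t=0$ and $\g$ acts on $t$ through the algebra $\fl$ of all polynomial fields of degree at most $0$, $1$ or $2$. Then $t_{nx}=R(x,t_n,u_n)$, where $R$ is a polynomial in $t_n$ of that degree. Choose $g_n(x)$ in the group of $\fl$, with $g_0=1$, so that $y_n=g_n(x)t_n$ is annihilated by $K_{u^0}$. The action on $y_n$ is a homomorphism $\pi_n\colon\g\to\fl$ independent of $x$. It is conjugate to $\pi_0\tau^n$.

In degree $0$ the linear forms $\pi_0,\dots,\pi_k$ are dependent. Evaluating the dependence on $A(x,u)$ we get a).

In degree $1$ write $\pi_n=(\chi_ny_n+\psi_n)\partial_{y_n}$ with linear forms $\chi_n,\psi_n$ on $\g$. Up to sign, the forms $\chi_n=\chi_0\tau^n$ are weights of the adjoint representation. There are finitely many weights, so $\chi_{n+N}=\chi_n$ for some $N\geq1$. This is the first identity in b). It shows that $\partial y_{jN}/\partial t_{jN}$ is a constant multiple of $\rho^j$. The forms $\psi_0,\psi_N,\dots,\psi_{kN}$ are dependent. The corresponding combination $y$ of the $y_{jN}$ satisfies $y_x=\alpha y$ and has the form $\nu+\sum\mu_j\rho^jt_{jN}$. This is the second identity in b).

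In degree $2$, $\tau$ permutes the finitely many ideals of $\g$ with simple quotient. So $\ker\pi_N=\ker\pi_0$ for some $N\ge1$. Then $\pi_N$ and $\pi_0$ differ by a constant M\"obius map, which gives c).

\medskip\noindent\textbf{Case 3.} $k\ge2$, $m=2$.

From now on we replace $w$ by coordinates annihilated by $K_0$, and keep the letter $w$. Then $w_x=uA(x)w$, the function $t=J(x,w)$ is a first integral of $A(x)$, and $t_x=J_x$. At fixed $x$ the strings $(w,w_1)$ form a three-dimensional manifold. The fibres of its two projections span a plane field, which is either integrable or contact.

\medskip\noindent\textbf{Subcase 3.i.} The plane field is integrable.

A first integral of the plane field can be written both as $V(x,t,t_x)$ and as $U(x,t_1,t_{1x})$. Put $v=U(x,t,t_x)$, so that $v_1=V$. The functions $x,v,v_1$ are independent, since otherwise $m=1$. The derivative $v_{1x}$ is a function of $(x,w,u)$ and also of $(x,w_1,u)$. So it is a function of $(x,v_1,u)$. It is affine in $u$, and it depends on $u$ because $\g$ is transitive.

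Hence $v$ satisfies a chain that is linear in $v_x$ and has orders $(k+1,1)$. By Case 2 this chain is of type 2). We have $t=\Phi(x,v,v_1)$, and $t_x$ is also a function of $x,v,v_1$. So $\Phi_v+p\Phi_{v_1}=0$, which is type 3).

\medskip\noindent\textbf{Subcase 3.ii.} The plane field is contact and $k=2$.

Here $\dim\g=3$, $\s_n=\C Z_n$, and $Z_0,Z_1$ do not span a subalgebra. By Lemma \ref{tau}, either $\g=\fso_3$ or $\g=\C M\ltimes\C^2$ with $M$ invertible.

Let $\g=\fso_3$. We identify $w$ with a point of an adjoint orbit $w\cdot w=\varepsilon$. After a change of $t$ we have $J=A\cdot w$. The independent vectors $A$ and $A'$ are eigenvectors of $\tau\in SO_3$ with the same eigenvalue $a$. So either $\tau=1$, or $a=-1$ and $\tau$ is a half-turn. In both cases the orthogonal map $\theta=a\tau$ induces $\tau$ and preserves $J$.

Let $\g=\C M\ltimes\C^2$. By Lemma \ref{quot}, $Z_n\notin\C^2$. So we identify $w$ with a point of the plane, on which $\g$ acts by translations and the field $Mw$. The contact condition says that the difference of the zeros of $Z_0$ and $Z_1$ is not an eigenvector of $M$. In particular $M$ is not scalar, and its Jordan form gives one of the functions $H$ of type 5). After rescaling $u$ and changing $t$, we have $A=M(w-e(x))$ and $J=H(w-e(x))$.

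The vector $e'$ is nonzero and is not an eigenvector of $M$, since otherwise all $A(x)$ would preserve one line. So $A$ and $A'$ generate $\g$. If $a=1$, then $\tau=1$, and we put $\theta=1$. If $a\ne1$, then $M$ is similar to $aM$, so $a=-1$ and $H=\xi\eta$. The automorphism $\tau$ is then induced by an affine map $\theta$ that fixes all points $e(x)$ and interchanges the two eigendirections. Such a map is a reflection preserving $H$ on vectors, so it preserves $J$.

For both algebras $b=0$, by Lemma \ref{tau} and \eqref{tauA}. Replace $w_n$ by $\theta^{-n}w_n$. Then \eqref{J} still holds, and $\g$ acts on all $w_n$ in the same way. So $w\cdot w_1$, respectively $H(w_1-w)$, is an $x$-integral of order less than two. It is therefore a constant, which is the same at all sites because this function is $\theta$-invariant. This is type 4), respectively type 5).

\medskip\noindent\textbf{Subcase 3.iii.} The plane field is contact and $k\ge3$.

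An element of $\g$ that acts trivially on $w$ is a symmetry of the contact structure on the strings $(w,w_{\pm1})$, and it is tangent to this structure. So it acts trivially on $w_{\pm1}$, and by induction it is zero. Thus $\g$ acts faithfully on the surface $W$ of the variable $w$.

The curves $w_1=\mathrm{const}$ on $W$ are the solutions of a second order ODE. So are the curves $w_{-1}=\mathrm{const}$. Both equations admit $\g$, and $\dim\g\ge4$. By (F2) they define two flat projective structures on $W$. We claim that these coincide.

Their difference is an invariant cubic form $C$ on $TW$ with values in $\Lambda^2TW$. Suppose $C\ne0$. The points $w_1$ and $w_{-1}$ correspond to two tangent directions at $w$, and $\g$ is transitive on the strings $(w_{-1},w,w_1)$. So $\s_0$ has an open orbit on pairs of directions, and it fixes at most one direction. Hence $C$ has a triple root. In affine coordinates of the first structure centred at $w$, we may assume that $C=(d\xi)^3\otimes\partial_\xi\wedge\partial_\eta$ at the origin. The linear parts of the elements of $\s_0$ then fill the stabilizer of this tensor,
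\begin{equation}\label{stab}
\langle\,\xi\partial_\eta,\ \xi\partial_\xi+2\eta\partial_\eta\,\rangle .
\end{equation}
An element of $\s_0$ with zero linear part has the form $(p\xi+q\eta)(\xi\partial_\xi+\eta\partial_\eta)$. Commute it with an element of $\g$ equal to $\partial_\xi$ at the origin. The result has the linear part $(2p\xi+q\eta)\partial_\xi+p\eta\partial_\eta$, which lies in \eqref{stab} only if $p=q=0$.

So $\s_0=\langle X,Y\rangle$ with $[X,Y]=Y$, and $\ad X$ has the eigenvalues $1,2$ on $\g/\s_0$. Thus $\ad X$ has the eigenvalues $0,1,1,2$ on $\g$, and $\tau=1$ by Lemma \ref{tau}. The element $Y$ and the eigenspace of the eigenvalue $2$ span an ideal of codimension two. The image of $\s_0$ in the quotient is one-dimensional. This contradicts Lemma \ref{quot} and proves the claim.

Let $w$ be projective coordinates of the common structure, so that $\g\subset\fsl_3$. At fixed $x$, each point $w_1$ determines a line of points $w$, and collinear points $w_1$ determine concurrent lines. So this correspondence is projective, and the chain reads $w^{\top}Q(x)w_1=0$ with $Q$ invertible. Its invariance gives $\tau X=-Q^{-1}X^{\top}Q$.

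Suppose $a=1$. Then $\tau$ is unipotent on $\g$, so $\g$ is fixed by the semisimple part of this outer automorphism of $\fsl_3$. The fixed algebra of a semisimple outer automorphism is reductive and contains no Cartan subalgebra of $\fsl_3$. So its dimension is at most three, a contradiction. Hence $a\ne1$ and $b=0$, and $Q$ may be taken constant. The equation $\tau A=aA$ gives type 6).

\medskip\noindent\textbf{Case 4.} $k\ge2$, $m\ge3$.

Here $\dim\g\ge4$. By Lemma \ref{tau}, $[A,A']=\alpha A+\beta A'$ with functions $\alpha,\beta$ of $x$.

\medskip\noindent\textbf{Subcase 4.i.} $\beta\ne0$.

Rescale $A$ so that $\beta=1$, and put $E=A'+\alpha A$. Then $[A,E]=E$ and $A'=[A,E]-\alpha A$. By the second relation the eigenvalues of $\ad A$ are constant multiples of $\exp(-\int\alpha\,dx)$. By the first, one of them equals $1$. So $\alpha=0$.

Differentiating $[A,A']=A'$ we find that $[A,A_j]-A_j$ is a combination of the commutators $[A_i,A_{j-i}]$, $0<i<j$. Let $\fn$ be generated by $A_1,A_2,\dots$. By induction on $j$, the eigenvalues of $\ad A$ on $\fn$ are positive integers. So $\fn$ is nilpotent, $\g=\C A\ltimes\fn$, and $\tau=1$ by Lemma \ref{tau}.

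As $\dim\fn\ge3$, the space $\bar\fn=\fn/[\fn,\fn]$ has dimension at least two. The operator $\ad A$ is the identity on it, so each line in $\bar\fn$ is an ideal of $\g/[\fn,\fn]$. By Lemma \ref{quot} the images of $Z_0,Z_1$ span a plane, and this plane contains such a line. In the quotient by that line they are dependent, although the quotient has dimension at least two. This contradicts Lemma \ref{quot}.

\medskip\noindent\textbf{Subcase 4.ii.} $\beta=0$, $\alpha\ne0$.

Rescale $A$ so that $[A',A]=2A$. Then $\g$ is perfect. Applying $\tau$ we get $a=1$, so $\tau$ is unipotent. We shall use twice the following fact: in a finite-dimensional $\fsl_2$-module the raising operator is injective on the vectors of weight $-2$.

Suppose $m\ge4$. Since $[A'',A]=2A'$, the derived algebra of $\h_3$ is not nilpotent, so $\h_3\cong\fsl_2$. Take $B(x)\in\h_3$ with $[A,B]=A'$ and $[A',B]=-2B$. Differentiation gives $[A,B']\equiv0$ and $[A',B']\equiv-2B'$ modulo $\h_3$. So $B'\in\h_3$. Then $\h_3$ does not depend on $x$ and equals $\g$, which is impossible. Hence $m=3$.

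The unipotent automorphism $\tau$ acts on each simple quotient of $\g$, and it acts by an inner automorphism. By Lemma \ref{simple} each such quotient is $\fsl_2$. Suppose $k\ge4$. By Lemma \ref{quot} every $\z_{n,3}$ is isomorphic to $\fsl_2$. Consecutive ones share a Borel subalgebra, so by the fact above they coincide. Then $\dim\g=3$, a contradiction.

So $\g$ is perfect of dimension $4$ or $5$. This means that $\g=\fsl_2\ltimes\C^2$ and $k=3$. By Lemma \ref{quot} the $\s_n$ project isomorphically onto Borel subalgebras of $\fsl_2$, and consecutive images are distinct. Thus $Z_n$, as an affine field on $\C^2$, has a nonzero semisimple linear part and a unique zero. Normalize $Z_n$ so that $\ad Z_n$ has the eigenvalue $2$ on $[\s_n,\s_n]$. On translations its eigenvalues are $\pm1$. So the whole of $\s_n=\langle Z_{n-1},Z_n\rangle$ vanishes at the zero of $Z_n$. Hence all $Z_n$ have a common zero, and they cannot generate $\g$.

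\medskip\noindent\textbf{Subcase 4.iii.} $[A,A']=0$.

By Lemma \ref{nil}, $\g$ is generated by ad-nilpotent elements. If it were solvable it would be nilpotent, and then $\dim\g\le1$ by part 3) of Lemma \ref{tau}. So the quotient of $\g$ by its radical is a nonzero sum of simple algebras $\fl_i$. By Lemma \ref{vol}, $d(\fl_i)\ge m-1\ge2$, so each $\fl_i$ has rank at least two. By Lemma \ref{simple},
\[
m=\operatorname{codim}\s_0\ge\sum d(\fl_i).
\]
So there is only one summand. The radical is $\tau$-invariant, so by the same lemma the summand is $\fsl_3$ and $\tau$ is outer on it. Hence $m=3$, $a\ne1$ and $b=0$. Also $\s_n\cong\bar\s_n$ by Lemma \ref{quot}.

Suppose that the $\bar\s_n$ are maximal parabolic. Then $\dim\g=9$, so $\g=\fsl_3\oplus\C$, and $\s_n$ is the graph of a character of $\bar\s_n$. Consecutive characters agree on a Borel subalgebra, and they are multiples of different fundamental weights. So they vanish, and the $\s_n$ do not generate $\g$. Therefore the $\bar\s_n$ are Borel subalgebras, $k=6$ and $\g=\fsl_3$.

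The matrix $A$ is nilpotent. If its rank were two, then $A'\in\langle A,A^2\rangle$, and this abelian subalgebra would not depend on $x$. So $A=v\varphi^{\top}$ has rank one, and the vectors $v(x)$ span $\C^3$. Write $\tau X=-Q^{-1}X^{\top}Q$. The equation $\tau A=aA$ shows that $\varphi$ is proportional to $Qv$ and that $Q^{\top}v=-aQv$. Hence $Q^{\top}=-aQ$. An invertible $3\times3$ matrix is not skew, so $a=-1$, and we may take $Q=1$. Now $\tr A=0$ gives $v\cdot v=0$. After a change of $x$ and a rescaling of $v$ and $u$, we have $A=vv^{\top}$ with $v$ as in \eqref{conic}.

Since $\s_0$ is a Borel subalgebra, $w$ is a flag. We write it as a pair $(p,q)$ of orthogonal points of the projective plane, on which $X$ acts as $X$ and as $\tau X$ respectively. Then $\s_1$ is the stabilizer of the flag $(q_1,p_1)$. As $\s_0\cap\s_1$ has codimension one in $\s_0$, either $p_1=q$ or $q_1=p$. The two cases are symmetric, so let $w=(p,p_1)$.

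As in Section 3, $s=(v'\cdot p)/(v\cdot p)$ satisfies \eqref{schain}. Thus $s+s_1$ is a function of $x,w$ whose first two total derivatives do not contain $u$. So it is annihilated by $A$ and $A'$. The same is true of $t$, and these two fields are independent on the three-dimensional manifold of flags. Hence $s+s_1$ is a function of $x$ and $t$. Taking it as the new unknown, we get type 7). The theorem is proved. \qed

\begin{rem}
In Subcase 3.ii with $\g=\fso_3$, rescale $A$ so that $A\cdot A$ is $0$ or $1$. Then $A'\cdot A'\ne0$, because the $A(x)$ generate $\g$. A change of $x$ gives $A'\cdot A'=1$. Eliminating $w$, we obtain respectively
\begin{gather*}
(tt_{1x}-t_1t_x)^2=\varepsilon(t^2+t_1^2)-2\kappa tt_1,\\
tt_1+t_xt_{1x}+\sqrt{\varepsilon-t^2-t_x^2}\,\sqrt{\varepsilon-t_1^2-t_{1x}^2}=\kappa .
\end{gather*}
The chain $t_{1x}=t_x+e^t+e^{t_1}$ of \cite{HP} becomes the first of these, with $\varepsilon=1$ and $\kappa=-1$, in the variable $e^{-t}$.
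\end{rem}

Cases 1--4 show that only the pairs $(k,m)$ named in Theorem \ref{orders} can occur. The following examples realize all of them and so complete its proof.

\medskip\noindent\textbf{Example 1.} The chain of type 1) with $t_1=t+\sum_{i=1}^Nc^ix^{i-1}$ has the $n$-integral $t_{[N]}$. Its algebra $\fa$ contains $x^i\partial_t$ for all $i<N$. By \eqref{dima} its orders are $(1,N)$.

\medskip\noindent\textbf{Example 2.} Let $\omega$ be a primitive $N$-th root of unity. Consider the chain given by $v_x=uv+1$, $u_1=\omega u$. Here $K_u=\partial_x+Y_0+uX$, where
\[
X=\sum\omega^nv_n\partial_{v_n},\qquad Y_j=\sum\omega^{jn}\partial_{v_n}.
\]
Since $[Y_j,X]=Y_{j+1}$ and $Y_N=Y_0$, the $K_u$ generate the span of $\partial_x,X,Y_1,\dots,Y_N$. These fields are independent on the space of $(x,v,\dots,v_N)$. So the orders are $(N+1,1)$. The chain of type 3) with $t=\omega\ln v-\ln v_1$ has the orders $(N,2)$.

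\medskip\noindent\textbf{Example 3.} The chain \eqref{schain} has $m=2$. Indeed, a first order $n$-integral would give a nonconstant function on the projective plane that is constant along an open set of lines. The matrices $vv^{\top}$ span the symmetric traceless matrices, so they generate $\fsl_3$. Hence the $x$-integrals are exactly the projective invariants of strings. A generic string $(w_0,\dots,w_6)$ amounts to four points $w_0,w_2,w_4,w_6$ in general position, and these have no invariants. So \eqref{schain} has the orders $(7,2)$, and its transform \eqref{exc} has the orders $(6,3)$.

\end{document}
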